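\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Ind{{\rm Ind}}
\def\Hom{{\rm Hom}}
\def\sgn{{\rm sgn}}
\def\Nm{{\rm N}}

\title[Compact flats and homology]{Compact flats and the homology of Hilbert modular varieties and of their quaternionic analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{\bf Introduction and statements of results}

An arithmetic locally symmetric space of rank $r$ contains infinitely many immersed flat $r$-tori. Avramidi and Nguyen-Phan \cite{an} showed that, for congruence subgroups of $\SL_m(\Z)$, these tori span arbitrarily large subspaces of the rational homology. They asked \cite[\S 9]{an} how fast this subspace grows in congruence covers, and they singled out Hilbert modular surfaces, whose second Betti number grows linearly. This article answers the question for Hilbert modular varieties of every dimension: in each principal congruence tower the growth is linear, and the flats asymptotically exhaust the middle homology. For several standard families of levels we determine the span exactly. The method also applies to compact quotients of products of hyperbolic planes and hyperbolic $3$-spaces. Its main ingredient is a nonvanishing theorem for toric periods of cusp forms whose central character need not be a square.

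\subsection{\bf The span of the compact flats}
Let $F$ be a number field with ring of integers $\cO$, and let $B$ be a quaternion algebra over $F$. Let $S=S_\R\sqcup S_\C$ be the set of archimedean places, real or complex, at which $B$ splits. We assume that $r=|S|\geq 2$. The group $B^1$ of elements of reduced norm one acts on the rank $r$ symmetric space
$$
X=\prod_{v\in S_\R}\mathbb H^2\times\prod_{v\in S_\C}\mathbb H^3 .
$$
For a congruence subgroup $\Gamma\subset B^1$ put $M_\Gamma=\Gamma\backslash X$. Fix a maximal order $\cO_B$, equal to ${\rm M}_2(\cO)$ if $B={\rm M}_2(F)$. Let $\Gamma(1)$ be its group of norm one elements and $\Gamma(\n)$ the principal congruence subgroup of level $\n$. For $\n$ prime to the discriminant of $B$, let $\Gamma_0(\n)$ be the norm one group of an Eichler order of level $\n$.

Call a quadratic subfield $K\subset B$ {\it admissible} if it splits at every $v\in S$. Then $K_v^\times$ preserves a unique geodesic in the $v$-th factor of $X$. The product of these geodesics is a maximal flat, on which $\Gamma\cap K$ acts cocompactly by Dirichlet's unit theorem. The quotient defines a class in $H_r(M_\Gamma,\Q)$, up to a nonzero scalar. Let
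$$
\cF(\Gamma)\subset H_r(M_\Gamma,\Q)
$$
be the span of these classes as $K$ varies.

Let $H^r_{\rm inv}(M_\Gamma)$ be spanned by the invariant $r$-forms, that is, by products of volume forms of factors of $X$. Its dimension is at most $2^r$. Such forms vanish identically on the flats, so $\cF(\Gamma)$ lies in the annihilator $H^r_{\rm inv}(M_\Gamma)^\perp$. Our main theorem says that this is essentially the only constraint.

\begin{thm}\label{thm:main}
Assume that $B$ is a division algebra or that $F$ is totally real.
\begin{enumerate}
\item We have
$$
\cF(\Gamma)=H^r_{\rm inv}(M_\Gamma)^\perp
$$
whenever $\Gamma$ contains one of the following groups: $\Gamma_0(\n)$; $\Gamma(\n)$ with $\n$ a power of a prime ideal; $\Gamma(\n)$ with $\n$ divisible by no prime ideal of norm $\equiv 1\pmod 4$.

\smallskip

\item There is a constant $C=C(B)$ such that, for every $\n$, the codimension of $\cF(\Gamma(\n))$ in $H^r_{\rm inv}(M_{\Gamma(\n)})^\perp$ is at most
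$$
C\,[\Gamma(1):\Gamma(\n)]\sum_{\substack{\p^e\Vert\n\\ \Nm\p\equiv 1\,(4)}}\Nm\p^{-e}.
$$
\end{enumerate}
\end{thm}

Earlier results are lower bounds, obtained by intersecting flats with geometric cycles of complementary dimension. Besides \cite{an}, Zschumme \cite{zschumme} proved that the span is unbounded for quotients of products of hyperbolic planes, and Studenmund--Tshishiku \cite{st} gave quantitative lower bounds in congruence covers for several families of groups.

We argue on the dual side. The cohomology classes that vanish on all flats form a Hecke module, so one may treat one automorphic representation at a time. The toric period of a cohomological vector is a finite linear combination of integrals over flats (Prop.\,\ref{prop:period}). It is therefore enough to find one nonzero toric period against a character of finite order.

\subsection{\bf Nonvanishing of toric periods}
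Let $\A$ be the ring of ad\`eles of $F$. By a cuspidal representation of $B_\A^\times$ we always mean an infinite-dimensional one. Let $\pi$ be such a representation, with central character $\omega$. For a quadratic subfield $K\subset B$ and a Hecke character $\chi$ of $K$ with $\chi|_{\A^\times}=\omega^{-1}$, put
$$
P_\chi(\phi)=\int_{K^\times\A^\times\backslash\A_K^\times}\phi(t)\chi(t)\,dt,\qquad \phi\in\pi .
$$
Say that $\pi$ is {\it exceptional at a finite place $v$} if $B$ splits at $v$, the residue field has $q_v\equiv 1\pmod 4$ elements, $\omega_v(-1)=-1$, and $\pi_v\otimes\delta\cong\pi_v$ for every quadratic character $\delta$ of $F_v^\times$. Up to twisting there is at most one such $\pi_v$; see Lem.\,\ref{lem:exceptional}.

\begin{thm}\label{thm:nonvanishing}
Let $\pi$ be a cuspidal representation of $B_\A^\times$ such that $\omega$ is trivial on $F_\infty^\times$ and $\pi_v$ is trivial for archimedean $v\notin S$. Suppose that $\pi$ is exceptional at no place. Let $\epsilon\in\{0,1\}^{S_\R}$. Then there are an admissible $K\subset B$ and a Hecke character $\chi$ of $K$ of finite order, with $\chi|_{\A^\times}=\omega^{-1}$ and $\chi_v=\sgn^{\epsilon_v}\circ\det$ for $v\in S_\R$, such that $P_\chi\neq 0$ on $\pi$. In particular $L(\tfrac12,\pi\times\chi)\neq0$.
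\end{thm}

When $\omega$ is a square, one can take for $\chi$ a character that factors through the norm. The theorem then follows quickly from the work of Waldspurger \cite{w1}, \cite{w2} and Friedberg--Hoffstein \cite{fh}. No such $\chi$ exists if $\omega_v(-1)=-1$ for some $v$, and this can occur as soon as the level has two prime factors. For CM extensions one may instead let $\chi$ vary in a $\p$-adic tower, as in Cornut--Vatsal \cite{cv}, but for admissible $K$ the relative units obstruct this.

We circumvent the difficulty by choosing $\chi$ so that $\Ind_K^F\chi$ is also induced from a second quadratic field $L$, over which $\pi$ has a twist with trivial central character. Quadratic twisting over $L$ then moves $K$ and $\chi$ simultaneously. That a dihedral representation can be induced from several quadratic fields goes back to Hecke. Darmon--Rotger--Zhao \cite{drz} used this fact to pass from one $L$-function to another in their study of $\Q$-curves.

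\subsection{\bf Growth in congruence covers and the Gromov norm}The answer to the question of Avramidi and Nguyen-Phan for Hilbert modular varieties is the following

\begin{cor}\label{cor:growth}
Let $F$ be totally real of degree $d\geq 2$, and let $B={\rm M}_2(F)$. For $\n\neq\cO$,
$$
\dim\cF(\Gamma(\n))=|\zeta_F(-1)|\,[\SL_2(\cO):\Gamma(\n)]\,\Bigl(1+O_F\Bigl(\sum_{\p^e\Vert\n}\Nm\p^{-e}\Bigr)\Bigr).
$$
In particular, $\dim\cF(\Gamma(\n^k))$ is asymptotic to the full Betti number $b_d(M_{\Gamma(\n^k)})$ as $k\to\infty$.
\end{cor}

In rank two we also obtain a geometric description of the classes of zero norm.

\begin{cor}\label{cor:norm}
Let $r=2$, and let $\Gamma$ be a torsion-free group as in Thm.\,\ref{thm:main}(1). A class in $H_2(M_\Gamma,\Q)$ has Gromov norm zero if and only if it is a rational combination of compact flats.
\end{cor}

\medskip

\noindent
{\Small {\it Note to the reader:} We do not prove the equality in Thm.\,\ref{thm:main}(1) for every congruence subgroup. At an exceptional place the characters $\chi$ that we use have the wrong local root number, and we can only bound the contribution of such representations. This is the source of the error term in Thm.\,\ref{thm:main}(2).}

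\section{\bf Toric periods and the cohomology of $M_\Gamma$}

\subsection{\bf Notation and results used}

\subsubsection{\bf Ad\`elic quotients and their flats}\label{sec:adelic}
Identify $B_v^\times$ with $\GL_2(F_v)$ for $v\in S$. Put $C_v={\rm SO}(2)$ for $v\in S_\R$, $C_v={\rm U}(2)$ for $v\in S_\C$, and $C_v=B_v^\times$ at the other archimedean places. For an open compact subgroup $U$ of the finite ad\`elic group $B_f^\times$, let
$$
Y_U=B^\times\backslash B_\A^\times\big/\bigl(F_\infty^\times\textstyle\prod_{v|\infty}C_v\bigr)U,\qquad \cH=\varinjlim_U H^r(Y_U,\C).
$$
Each component of $Y_U$ is an arithmetic quotient of $X$. Let $A\subset\prod_{v\in S}\GL_2(F_v)$ be the group of positive real diagonal matrices. The compact flats in $Y_U$ are the images of the sets $g_\infty A\times\{g_f\}$, where $g_v^{-1}K_v^\times g_v$ is diagonal for some admissible $K$ and all $v\in S$.

The group $B_f^\times$ and the elements $\delta_v={\rm diag}(-1,1)$, $v\in S_\R$, act on $\cH$ by right translation, and they permute the flats. They therefore preserve the subspace
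$$
W=\{c\in\cH\ :\ c \text{ vanishes on every compact flat}\}.
$$

\subsubsection{\bf Automorphic description of the cohomology}\label{sec:coh}
(References: Borel--Wallach \cite[Ch.\,VII]{bw} and Harder \cite[\S 3]{harder}.)
Let $J=\bigotimes_{v|\infty}J_v$ be the following representation of $B_\infty^\times$, trivial on the centre. For $v\in S_\R$, $J_v$ is the discrete series representation of weight $2$. For $v\in S_\C$, it is the principal series representation induced from $z/|z|$ and $\bar z/|z|$. Otherwise it is trivial.

For $v\in S$ the relative Lie algebra cohomology of $J_v$ starts in degree one, where it is $\Hom_{C_v}(\mathfrak s_v,J_v)$. Here $\mathfrak s_v$ is the space of traceless Hermitian matrices over $F_v$. For complex $v$ this group is a line, with generator $c_v$. For real $v$ it has a basis $c_v^0,c_v^1$, with $\delta_v$ acting on $c_v^{\epsilon_v}$ by $(-1)^{\epsilon_v}$. For $\epsilon\in\{0,1\}^{S_\R}$, let $c^\epsilon$ be the product of the corresponding local classes.

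Suppose that $J\otimes V$ is realized in the space of automorphic forms, for a $B_f^\times$-module $V$. Then $c^\epsilon\otimes\phi_f$ is a closed $r$-form for each $\phi_f\in V$, and we write $\Omega^\epsilon(\phi_f)\in\cH$ for its class. The cuspidal cohomology is
\begin{equation}\label{eqn:cusp}
\cH_{\rm cusp}=\bigoplus_{\pi_\infty\cong J}\ \bigoplus_\epsilon\ \Omega^\epsilon(\pi_f).
\end{equation}
By multiplicity one, the summands are irreducible and pairwise inequivalent for the action of $B_f^\times$ and the $\delta_v$.

Let $\cH_{\rm inv}\subset W$ consist of the classes that are invariant on each component. If $B$ is a division algebra, then $\cH=\cH_{\rm inv}\oplus\cH_{\rm cusp}$. In general, the kernel $\cH_!$ of restriction to the boundary lies in $\cH_{\rm inv}\oplus\cH_{\rm cusp}$.

\subsubsection{\bf Periods, root numbers and quadratic twists}
We identify characters of Weil groups and of multiplicative groups by class field theory. The quadratic character of a quadratic algebra $L/F$ is denoted $\eta_L$. Let $\pi$ be a unitary cuspidal representation of $B_\A^\times$, let $\Pi$ be its Jacquet--Langlands transfer to $\GL_2$, and let $\sigma_v$ be the Langlands parameter of $\Pi_v$. Put $\varepsilon(B_v)=1$ if $B_v$ splits, and $\varepsilon(B_v)=-1$ otherwise. All $\varepsilon$-factors are evaluated at $\tfrac12$. We use three known results.

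\smallskip

\noindent{\bf (A)} (Tunnell \cite{tunnell}, Saito \cite{saito}, Waldspurger \cite{w1}; see \cite[Thms.\,1.3, 1.4]{yzz} for general central characters.) Let $K/F$ be a quadratic field extension, let $\chi$ be a unitary Hecke character of $K$ with $\chi|_{\A^\times}=\omega^{-1}$, and let $\theta=\Ind_K^F\chi$. Put
$$
s_v=\varepsilon(\sigma_v\otimes\theta_v)\det\theta_v(-1)\in\{\pm1\}.
$$
Then $s_v=1$ if $\Pi_v$ is not square-integrable. If $s_v=\varepsilon(B_v)$ for all $v$, then $K$ embeds in $B$, and $P_\chi\neq0$ on $\pi$ if and only if $L(\tfrac12,\pi\times\chi)\neq0$.

\smallskip

\noindent{\bf (B)} (Waldspurger \cite{w2}.) Let $\tau$ be a square-integrable representation of ${\rm PGL}_2$ over a $p$-adic field. As $\delta$ runs over the characters with $\delta^2=1$, the sign $\varepsilon(\tau\otimes\delta)\delta(-1)$ takes both values.

\smallskip

\noindent{\bf (C)} (Friedberg--Hoffstein \cite[Thm.\,B]{fh}; see also \cite{w2}.) Let $\tau$ be a cuspidal representation of ${\rm PGL}_2$ over a number field, with $\varepsilon(\tau)=1$. For any finite set of places there is a quadratic Hecke character $\delta$, trivial at these places, with $L(\tfrac12,\tau\otimes\delta)\neq0$.

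\subsection{\bf Characters induced from two quadratic fields}

\subsubsection{\bf The construction}
Let $\omega$ be a Hecke character of $F$ of finite order. A {\it datum at $v$} is a pair $(L_v,\mu_v)$, where $L_v$ is a quadratic \'etale $F_v$-algebra and $\mu_v$ is a character of $L_v^\times$ with
$$
\mu_v^2=\omega_v^{-1}\circ\Nm_{L_v/F_v}.
$$
A character of the multiplicative group of a local field is a square exactly when it is trivial on $-1$. So $\mu_v$ always exists if $L_v$ is a field, and it exists for $L_v=F_v\times F_v$ if $\omega_v(-1)=1$. A split datum is thus a pair $(\mu_1,\mu_2)$ of square roots of $\omega_v^{-1}$.

\begin{lem}\label{lem:construction}
Let $\Sigma$ be a finite set of places containing all $v$ with $\omega_v(-1)=-1$. Fix a datum at each $v\in\Sigma$, at least one of them split with $\mu_1\neq\mu_2$.
\begin{enumerate}
\item There are infinitely many quadratic fields $L/F$ having a Hecke character $\mu$ such that $\mu^2=\omega^{-1}\circ\Nm_{L/F}$ and $(L,\mu)$ localizes to the given data.
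\item For every such $(L,\mu)$ there are a quadratic field $K/F$ and a Hecke character $\chi$ of $K$ of finite order with
$$
\Ind_L^F\mu\cong\Ind_K^F\chi,\qquad \chi|_{\A^\times}=\omega^{-1}.
$$
\item If the datum at $v$ is $(\mu_1,\mu_2)$, then $\eta_{K,v}=\mu_2/\mu_1$ and $\chi_v=\mu_1\circ\Nm_{K_v/F_v}$.
\end{enumerate}
\end{lem}

\begin{proof}
Weak approximation gives infinitely many $L$ with the prescribed completions. An element of $L^\times$ that is everywhere locally a square is a square. Hence the $2$-torsion of the id\`ele class group of $L$ is the image of $\prod_w\{\pm1\}$. The character $\omega\circ\Nm_{L/F}$ is trivial on this image: the norm of $-1$ is $1$ at a nonsplit place, and $\omega_v(-1)=1$ at a split place. By Pontryagin duality, $\omega^{-1}\circ\Nm_{L/F}$ has a square root. Above $\Sigma$ this root differs from the given $\mu_v$ by characters of order at most two. By weak approximation these are the components of a global quadratic character, and multiplying by it proves (1).

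Let $\theta=\Ind_L^F\mu$, which has finite image. Since $\mu^{-1}=\mu\cdot(\omega\circ\Nm_{L/F})$, we have $\theta^\vee\cong\theta\otimes\omega$. As $\theta$ is two-dimensional, we also have $\theta^\vee\cong\theta\otimes(\det\theta)^{-1}$. Therefore
$$
\theta\cong\theta\otimes\eta,\qquad \eta=\omega\det\theta .
$$
Taking determinants shows that $\eta^2=1$. At a split datum, $\eta_v=\omega_v\mu_1\mu_2=\mu_2/\mu_1$, so $\eta\neq1$. Let $K$ be the field with $\eta_K=\eta$. Then $\theta\cong\Ind_K^F\chi$ for some $\chi$. The formula $\det\theta=\eta_K\cdot\chi|_{\A^\times}$ now gives (2). Restricting $\theta_v=\mu_1\oplus\mu_2$ to $K_v$ gives (3).
\end{proof}

\subsubsection{\bf The local signs}
Let $\pi$ be as in Thm.\,\ref{thm:nonvanishing}; its central character $\omega$ has finite order. For a datum at $v$ and $\theta_v=\Ind\,\mu_v$, inductivity of $\varepsilon$-factors gives
$$
\varepsilon(\sigma_v\otimes\theta_v)=\eta_{L_v}(-1)\prod_{w|v}\varepsilon(\Pi_{L_w}\otimes\mu_w),
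$$
where $\Pi_{L_w}$ is the base change of $\Pi_v$. Since $\det\theta_v(-1)=\eta_{L_v}(-1)\mu_v(-1)$, the sign in (A) is
\begin{equation}\label{eqn:sign}
s_v=\prod_{w|v}\varepsilon(\Pi_{L_w}\otimes\mu_w)\,\mu_w(-1).
\end{equation}
Each $\Pi_{L_w}\otimes\mu_w$ has trivial central character.

\begin{lem}\label{lem:local}
If $v$ is finite and $\pi$ is not exceptional at $v$, there is a datum at $v$ with $s_v=\varepsilon(B_v)$.
\end{lem}

\begin{proof}
If $\Pi_v$ is not square-integrable, then $B_v$ splits and any datum works. Assume that $\Pi_v$ is square-integrable.

Suppose first that there is a datum for which the $\Pi_{L_w}$ are square-integrable. We may multiply one $\mu_w$ by any quadratic character, so (B) and \eqref{eqn:sign} show that both signs occur. Such a datum exists if $\omega_v(-1)=1$, by taking $L_v$ split. It also exists if $\Pi_v\otimes\eta_{L_v}\not\cong\Pi_v$ for some quadratic field $L_v$.

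In the remaining case $\omega_v(-1)=-1$, and $\Pi_v$ is invariant under all quadratic twists. Then $\sigma_v$ is irreducible, and every quadratic character occurs in the four-dimensional representation $\sigma_v\otimes\sigma_v^\vee$. Hence $q_v$ is odd. Take any datum with $L_v$ a field, and write $\sigma_v=\Ind_{L_v}^{F_v}\xi$. The parameter of $\Pi_{L_v}\otimes\mu_v$ is $\xi\mu_v\oplus(\xi\mu_v)^{-1}$, whose root number is $\xi\mu_v(-1)$. Thus
$$
s_v=\xi(-1)=\omega_v(-1)\eta_{L_v}(-1)=-\eta_{L_v}(-1).
$$
The unramified extension gives $s_v=-1$. If $q_v\equiv3\pmod4$, a ramified extension gives $s_v=1$. What is left is the case where $q_v\equiv1\pmod 4$ and $B_v$ splits, which is the exceptional one.
\end{proof}

\subsubsection{\bf Proof of Theorem~\ref{thm:nonvanishing}}
Let $\Sigma$ consist of the archimedean places, the finite places where $\Pi$ ramifies, and one further finite place $v_0$. Choose the following data:
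\begin{itemize}
\item the split datum $(\sgn^{\epsilon_v},\sgn^{\epsilon_v})$ for $v\in S_\R$, and $(1,1)$ for $v\in S_\C$;
\item the split datum $(1,\sgn)$ for archimedean $v\notin S$;
\item a split datum with $\mu_1\neq\mu_2$ at $v_0$;
\item a datum from Lem.\,\ref{lem:local} at every other $v\in\Sigma$.
\end{itemize}
For $v\in S$ the sign \eqref{eqn:sign} is a square, so it is $1$. For archimedean $v\notin S$ we have $\Pi_v\otimes\sgn\cong\Pi_v$, so the sign is $-1$. At $v_0$ and outside $\Sigma$ the representation $\Pi_v$ is unramified. Hence, for {\it every} pair $(L,\mu)$ as in Lem.\,\ref{lem:construction}, we have $s_v=\varepsilon(B_v)$ at all places.

Since $\Pi$ has at most three nontrivial self-twists, we may choose $L$ so that $\Pi_L$ is cuspidal. The representation $\tau=\Pi_L\otimes\mu$ has trivial central character, and \eqref{eqn:sign} gives
$$
\varepsilon(\tau)=\prod_vs_v=\prod_v\varepsilon(B_v)=1 .
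$$
By (C), there is a quadratic character $\delta$ of $L$, trivial above $\Sigma$, with $L(\tfrac12,\tau\otimes\delta)\neq0$. The pair $(L,\mu\delta)$ again satisfies Lem.\,\ref{lem:construction}(1). Let $(K,\chi)$ be attached to it. Comparing Euler factors gives
$$
L(s,\pi\times\chi)=L(s,\Pi_L\otimes\mu\delta).
$$
By (A), $K$ embeds in $B$ and $P_\chi\neq0$. By Lem.\,\ref{lem:construction}(3), $K$ is admissible and $\chi_\infty$ is as required. \qed

\subsection{\bf Toric periods as integrals over flats}

\subsubsection{\bf The archimedean pairing}
For $v\in S$, let $w_v\in J_v$ be the value of $c_v^{\epsilon_v}$, or of $c_v$, on ${\rm diag}(1,-1)\in\mathfrak s_v$. This is the direction tangent to the flat. Let $\alpha_v=\sgn^{\epsilon_v}$ for real $v$, and $\alpha_v=1$ for complex $v$. The next lemma is the nonvanishing of the archimedean pairing for $\GL_2\times\GL_1$ that occurs in Hida \cite{hida} and Raghuram \cite[\S 2.5]{raghuram}. We recall the argument.

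\begin{lem}\label{lem:arch}
Let $\ell$ be a nonzero continuous functional on $J_v$ that transforms by $\alpha_v\circ\det$ under the diagonal torus. Then $\ell(w_v)\neq0$.
\end{lem}

\begin{proof}
Such a functional is unique up to a scalar; see for instance \cite{sz}. In the Kirillov model it is $f\mapsto\int f(y)\alpha_v(y)\,d^\times y$, which converges since $J_v$ is tempered.

For real $v$, the vector $w_v$ is a nonzero combination of the vectors of weights $\pm2$, and $\delta_v$ acts on it by $(-1)^{\epsilon_v}$. Its Kirillov function is therefore a nonzero multiple of $\alpha_v(y)|y|e^{-2\pi|y|}$. For complex $v$, it spans the zero weight space of the three-dimensional $C_v$-type. Its Kirillov function is a nonzero multiple of $|y|^2K_0(4\pi|y|)$, with $|y|$ the usual modulus. In both cases the integrand is a nonzero multiple of a positive function.
\end{proof}

\subsubsection{\bf The global pairing}

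\begin{prop}\label{prop:period}
Let $J\otimes V$ be a space of automorphic forms with central character $\omega$. Let $K$ be admissible, and let $\chi$ have finite order, with $\chi|_{\A^\times}=\omega^{-1}$ and $\chi_v=\sgn^{\epsilon_v}\circ\det$ for $v\in S_\R$. If $\phi_f\in V$ and $\Omega^\epsilon(\phi_f)\in W$, then $P_\chi$ vanishes on $J\otimes\phi_f$.
\end{prop}

\begin{proof}
Choose $g_\infty$ diagonalizing $K$ as in \ref{sec:adelic}, and let $\phi=(\bigotimes_v w_v)\otimes\phi_f$. The group $K^\times F_\infty^\times\backslash\A_K^\times$ is compact. Up to a positive constant,
\begin{equation}\label{eqn:period}
P_\chi(g_\infty\cdot\phi)=\int_{K^\times F_\infty^\times\backslash\A_K^\times}\chi(t)\,\phi(tg_\infty)\,dt .
\end{equation}
Let $U_K$ be an open compact subgroup of the finite id\`eles of $K$ that fixes $\phi_f$ and lies in the kernel of $\chi$. Decompose the domain into finitely many cosets $t_i(K_\infty^\times)^0U_K$. On each coset $\chi$ is constant. The function $\phi(tg_\infty)$ is invariant under $U_K$ and under the maximal compact subgroup of $(K_\infty^\times)^0$.

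By the definition of $w_v$, the form $c^\epsilon\otimes\phi_f$ pulls back under $a\mapsto t_ig_\infty a$ to $\phi(t_ig_\infty a)$ times an invariant volume form on $A$ modulo scalars. So the $i$-th coset contributes to \eqref{eqn:period} a multiple of the integral of $\Omega^\epsilon(\phi_f)$ over a compact flat. These integrals vanish by assumption.

Thus the continuous functional $w\mapsto P_\chi(g_\infty w\otimes\phi_f)$ on $J$ kills $\bigotimes_v w_v$. By uniqueness it is a multiple of the product of the local functionals. Lem.\,\ref{lem:arch} shows that the multiple is zero.
\end{proof}

\subsection{\bf Eisenstein classes}
In this subsection $F$ is totally real of degree $d=r\geq2$, and $B={\rm M}_2(F)$. We use Hecke's formula for the integral of an Eisenstein series over a torus, whose cohomological form is due to Harder \cite{harder}.

\subsubsection{\bf The classes}
Let $\chi_1,\chi_2$ be Hecke characters of finite order such that $\omega=\chi_1\chi_2$ is trivial on $F_\infty^\times$. Let $I(s)$ be the space of smooth functions on $\GL_2(\A)$ with
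$$
f\Bigl(\begin{pmatrix}a&*\\0&b\end{pmatrix}g\Bigr)=\chi_1(a)\chi_2(b)\,|a/b|^sf(g).
$$
Write $I(1)=\bigotimes' I_v$, with finite part $I_f=I_f(\chi_1,\chi_2)$. Each $I_v$ has a unique irreducible submodule $I_v^0$. If $\chi_{1,v}\neq\chi_{2,v}$ then $I_v^0=I_v$, and otherwise $I_v/I_v^0=\chi_{1,v}\circ\det$. For real $v$ we have $\chi_{1,v}=\chi_{2,v}$ and $I_v^0=J_v$. An unramified $I_v$ is generated by its spherical vector.

Since $d\geq2$, the Eisenstein series at $s=1$ realizes $J\otimes I_f$ in the space of automorphic forms. These are the classical holomorphic Eisenstein series of weight two; see \cite[Ch.\,III]{freitag}. Define $\epsilon$ by $\sgn^{\epsilon_v}=\sgn\cdot\chi_{1,v}$.

\begin{lem}\label{lem:eis}
If $\phi_f\in I_f$ is nonzero, then $\Omega^\epsilon(\phi_f)\notin W$.
\end{lem}

\begin{proof}
Let $V$ be the module generated by $\phi_f$. Choose a finite set $\Sigma$ of places, containing the archimedean ones, outside which $\chi_1$, $\chi_2$ and $\phi_f$ are unramified. Then
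$$
J\otimes V\ \supset\ V'=\bigotimes_{v\in\Sigma}I_v^0\otimes{\bigotimes_{v\notin\Sigma}}'I_v .
$$
Since $W$ is stable under $B_f^\times$, Prop.\,\ref{prop:period} reduces the lemma to finding a suitable $(K,\chi)$ with $P_\chi\neq0$ on $V'$.

At each $v\in\Sigma$ with $\chi_{1,v}=\chi_{2,v}$, take the split datum with $\mu_1=\mu_2=\chi_{1,v}^{-1}\kappa_v$, where $\kappa_v$ is a nontrivial quadratic character. Take any datum at the other places of $\Sigma$, and a split datum with $\mu_1\neq\mu_2$ at one more place. Lem.\,\ref{lem:construction} gives an admissible $K$ and a character $\chi$ with the required archimedean components. Put $\xi=\chi\cdot(\chi_1\circ\Nm_{K/F})$. Then $\xi_v=\kappa_v\circ\det\neq1$ whenever $v\in\Sigma$ and $I_v^0\neq I_v$. In particular $\xi\neq1$.

The group $K^\times/F^\times$ acts simply transitively on $\mathbb P^1(F)$. For a factorizable section $f_s$ and a large finite set $\Sigma'\supset\Sigma$, unfolding the Eisenstein series $E(f_s)$ therefore gives
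$$
P_\chi(E(f_s))=\frac{L^{\Sigma'}(s,\xi)}{L^{\Sigma'}(2s,\chi_1/\chi_2)}\prod_{v\in\Sigma'}\ell_v(f_{s,v}),\qquad
\ell_v(f)=\int_{F_v^\times\backslash K_v^\times}f(t)\chi_v(t)\,dt .
$$
The local integrals converge for ${\rm Re}(s)>0$, so the identity persists at $s=1$. There the ratio of $L$-functions is finite and nonzero.

The functional $\ell_v$ is nonzero on $I_v$, because it is an integral over an open orbit in $\mathbb P^1(F_v)$. Suppose that it vanished on $I_v^0$ for some $v\in\Sigma$. It would then factor through $\chi_{1,v}\circ\det$, which forces $\xi_v=1$. This was excluded. Hence $P_\chi\neq0$ on $V'$.
\end{proof}

\subsubsection{\bf Restriction to the boundary}

\begin{prop}\label{prop:eis}
We have $W\subset\cH_{\rm inv}\oplus\cH_{\rm cusp}$.
\end{prop}

\begin{proof}
Fix a small $U$. The unramified Hecke operators separate the modules $I_f(\chi_1,\chi_2)$ from one another and from cuspidal representations. They also preserve $W$. Lem.\,\ref{lem:eis} therefore gives an injection
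$$
\bigoplus_{\chi_1,\chi_2}I_f(\chi_1,\chi_2)^U\ \hookrightarrow\ \cH^U/(W+\cH_{\rm cusp})^U .
$$
The cusps of $Y_U$ form the set $P^+\backslash\GL_2(\A_f)/U$, where $P^+$ is the group of upper triangular matrices over $F$ with totally positive determinant. Decomposing the functions on this set under the diagonal torus shows that the left side has dimension $h$, the number of cusps.

A cusp cross-section is a $d$-torus bundle over a $(d-1)$-torus, and its $H^d$ is one-dimensional \cite[Ch.\,III]{freitag}. Hence $\cH_!^U$ has codimension at most $h$ in $\cH^U$. But $\cH_!\subset\cH_{\rm inv}\oplus\cH_{\rm cusp}\subset W+\cH_{\rm cusp}$. Comparing codimensions shows that both inclusions are equalities.
\end{proof}

\subsection{\bf The proof of Theorem~\ref{thm:main}}

\subsubsection{\bf Reduction to exceptional representations}
By Prop.\,\ref{prop:eis}, or trivially if $B$ is a division algebra, we have $W=\cH_{\rm inv}\oplus(W\cap\cH_{\rm cusp})$. The second term is a sum of some of the summands in \eqref{eqn:cusp}. By Thm.\,\ref{thm:nonvanishing} and Prop.\,\ref{prop:period}, only representations that are exceptional at some place can occur. Thus
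\begin{equation}\label{eqn:W}
W\subset\cH_{\rm inv}\oplus\bigoplus_{\pi\ {\rm exceptional}}\ \bigoplus_\epsilon\Omega^\epsilon(\pi_f).
\end{equation}

Let $\overline\Gamma$ be the closure of $\Gamma$ in the finite ad\`elic group $B^1_f$. By strong approximation, $B^1_f$ acts on $\varinjlim_\Gamma H^r(M_\Gamma,\C)$, and the $\overline\Gamma$-invariants are $H^r(M_\Gamma,\C)$. Restriction to the identity component gives a $B_f^1$-equivariant map $\rho$ from $\cH$ to this limit.

Let $c\in H^r(M_\Gamma,\C)$ vanish on $\cF(\Gamma)$, and suppose that $\Gamma\supset\Gamma(\n)$. By Chevalley's theorem \cite{chevalley}, there is a $U$, congruent to $1$ modulo $\n$, such that every unit of $\cO$ that is a reduced norm from $U$ is the square of a unit $\equiv1\pmod\n$. Then $B^\times\cap U\subset F^\times\Gamma$, so the identity component of $Y_U$ covers $M_\Gamma$. Pull $c$ back to this component and extend it by zero. The result lies in $W$, and $\rho$ maps it to $c$. Applying \eqref{eqn:W} and averaging over $\overline\Gamma$ gives
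\begin{equation}\label{eqn:annihilator}
\cF(\Gamma)^\perp\ \subset\ H^r_{\rm inv}(M_\Gamma)+\sum_{\pi\ {\rm exceptional}}\ \sum_\epsilon\rho\,\Omega^\epsilon\bigl(\pi_f^{\overline\Gamma}\bigr).
\end{equation}

\begin{lem}\label{lem:exceptional}
Let $\pi$ be exceptional at $v=\p$, and put $q=q_v$. Then $\pi_v$ is supercuspidal, and its restriction to $\SL_2(F_v)$ does not depend on $\pi$. For $e\geq1$, its space $R_e$ of vectors fixed by the kernel of $\SL_2(\cO_v)\to\SL_2(\cO/\p^e)$ has dimension at most $2q^e$.
\end{lem}

\begin{proof}
The parameter $\sigma_v$ has four self-twists, so it is irreducible. Its projectivization is the faithful projective representation of the Galois group of the unique biquadratic extension of $F_v$. This determines $\sigma_v$ up to twist. Moreover $\sigma_v$ is induced from a character of the unramified quadratic extension whose ratio with its conjugate is quadratic, hence tame. So a twist of $\pi_v$ has depth zero. It is compactly induced from a cuspidal representation of $\GL_2(\mathbb F_q)$, of dimension $q-1$.

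View the vectors of this twist as functions on the vertices of the Bruhat--Tits tree. By cuspidality, a vector in $R_e$ is supported at distance less than $e$ from the origin. Hence
$$
\dim R_e\leq(q-1)+(q+1)(q^{e-1}-1)\leq2q^e. \qedhere
$$
\end{proof}

\subsubsection{\bf Proof of (1)}
By \eqref{eqn:annihilator}, it suffices to show that $\pi_f^{\overline\Gamma}=0$ when $\pi$ is exceptional at some place $v$. Since $\omega$ is trivial on $F^\times$ and on $F_\infty^\times$, there is a second finite place $v'$ with $\omega_{v'}(-1)=-1$. So $\pi_f^{\overline\Gamma}=0$ if $\overline\Gamma$ contains the element $-1$ of $B^1_v$ or that of $B^1_{v'}$.

The closure of $\Gamma_0(\n)$ contains both elements. The closure of $\Gamma(\n)$ contains one of them unless both $v$ and $v'$ divide $\n$. This cannot happen if $\n$ is a prime power, or if $\n$ has no prime factor of norm $\equiv1\pmod4$. \qed

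\subsubsection{\bf Proof of (2)}
Let $\Gamma=\Gamma(\n)$ and $Q=\Gamma(1)/\Gamma(\n)$. By strong approximation, $Q$ is the product of its local factors $Q_v$. The arithmetic group $\Gamma(1)$ is of type ${\rm FP}_\infty$. By Shapiro's lemma, the $Q$-module $H^r(M_\Gamma,\C)$ is therefore a subquotient of $\C[Q]^m$, where $m$ depends only on $\Gamma(1)$.

Suppose that $\pi$ is exceptional at $v=\p$ and contributes to \eqref{eqn:annihilator}. Then $\p^e\Vert\n$ for some $e\geq1$. The group $Q_v=\SL_2(\cO/\p^e)$ has order at least $q^{3e}/2$, and it acts on the contribution of $\pi$ through constituents of $R_e$. By Lem.\,\ref{lem:exceptional}, all such $\pi$ together contribute a space of dimension at most
$$
m\,\frac{|Q|}{|Q_v|}\,(\dim R_e)^2\ \leq\ 8m\,|Q|\,q^{-e}.
$$
Summing over $\p$ bounds $\dim\cF(\Gamma)^\perp-\dim H^r_{\rm inv}(M_\Gamma)$, which is the codimension in question. \qed

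\section{\bf Geometric consequences}

\subsection{\bf Proof of Corollary~\ref{cor:growth}}
Put $N=[\SL_2(\cO):\Gamma(\n)]$. Discarding finitely many $\n$, we may assume that $\Gamma(\n)$ is torsion-free. By Harder's Gauss--Bonnet formula \cite{harder-gb}, the Euler characteristic of $M_{\Gamma(\n)}$ is $\zeta_F(-1)N$.

Let $h$ be the number of cusps. The unipotent stabilizer of a cusp of $\SL_2(\cO)$ has image of order $\Nm\n$ modulo $\n$, so $h=O_F(N/\Nm\n)$. Outside degree $d$ the cohomology consists of invariant and Eisenstein classes, and it has dimension $O_d(h)$; see \cite[Ch.\,III]{freitag}. Hence
$$
b_d(M_{\Gamma(\n)})=|\zeta_F(-1)|\,N+O_F(N/\Nm\n).
$$
By Thm.\,\ref{thm:main}(2), the difference $b_d(M_{\Gamma(\n)})-\dim\cF(\Gamma(\n))$ is at most $2^d+CN\sum_{\p^e\Vert\n}\Nm\p^{-e}$. Both assertions follow. \qed

\subsection{\bf Proof of Corollary~\ref{cor:norm}}
A torus has self-maps of arbitrarily large degree, so every class in $\cF(\Gamma)$ has Gromov norm zero. Conversely, $H^2_{\rm inv}(M_\Gamma)$ is spanned by the area forms of the factors $\mathbb H^2$. These are bounded classes, because a geodesic triangle has area less than $\pi$. A class of norm zero thus lies in $H^2_{\rm inv}(M_\Gamma)^\perp$, which is $\cF(\Gamma)$ by Thm.\,\ref{thm:main}(1). \qed

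\end{document}
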